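# Rough differential equations with power-type coefficients: sharp existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dy=b(y)\,dt+\sigma(y)\,d\mathbf X$, where $\mathbf X$ is a $\gamma$-Hölder rough path, $\gamma\in(0,1)$ is arbitrary, and $\sigma$ degenerates like the $\kappa$-th power of the distance to a closed set. For $\kappa+\gamma>1$ we prove existence in every dimension, with no roughness or non-degeneracy assumption. We prove uniqueness and stability when the drift is transversal to the singular set. Both results fail at $\kappa+\gamma=1$, for every $\gamma$. For the driftless equation of Chakraborty and Tindel, the exact existence threshold is $\kappa+\gamma\ge1$, and Hölder regularity up to the origin holds for every $\kappa$.

## 1. Introduction

### 1.1 Previous results

Consider
$$dy_t=b(y_t)\,dt+\sum_{j=1}^d\sigma_j(y_t)\,dx^j_t,\qquad y_0=a\in\mathbb R^m,\quad t\in[0,1].\tag{E}$$
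The general theory [D, FV] gives existence for $\sigma\in\mathrm{Lip}^\theta$ with $\theta>1/\gamma-1$, and uniqueness for $\theta\ge1/\gamma$. For a coefficient like $|\xi|^\kappa$ with $0<\kappa<1$, it gives existence only if $\gamma(1+\kappa)>1$, and it never gives uniqueness. The best results I know for such coefficients are the following.

* **Marie [M]** proved well-posedness of the scalar equation $dy=(c_0-c_1y)\,dt+c_2y^\kappa dx$ for $c_0,y_0>0$, $c_1,c_2\ge0$ and $\kappa+\gamma>1$. The proof uses the Lamperti transform, and the solution never reaches $0$.
* **León, Nualart and Tindel [LNT]** treated $\gamma>1/2$ and $b=0$. In several dimensions, for radial $\sigma$, they constructed a Hölder solution absorbed at the origin.
* **Chakraborty and Tindel [CT, Theorem 1.2]** obtained such a solution for $\gamma\in(1/3,1/2]$, $b=0$ and $\kappa+\gamma>1$. They assume $|\nabla^k\sigma(\xi)|\lesssim|\xi|^{\kappa-k}$ for $k\le2$. They also assume a radial increment condition, the lower bound $|\sigma(\xi)|\gtrsim|\xi|^\kappa$, extra Hölder regularity of $\mathbf X$, and Hölder roughness of $x$.

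Later work on irregular coefficients concerns elliptic fractional noise [MM], rough integrals of Lipschitz functions with $BV$ derivatives [HTV], or irregular drifts [HL]. It does not cover degenerate power coefficients.

### 1.2 Setting

Fix $\gamma,\kappa\in(0,1)$ and put $N=\lfloor1/\gamma\rfloor$. The driver is a weakly geometric rough path $\mathbf X=(X^w_{st})$, indexed by words $w$ in $\{1,\dots,d\}$ of length $|w|\le N$. Thus $X^\emptyset=1$, the shuffle relations hold, and
$$X^w_{st}=\sum_{w=vv'}X^v_{su}X^{v'}_{ut},\qquad |X^w_{st}|\le L|t-s|^{\gamma|w|}.$$

Split the state into blocks, $\xi=(\xi^1,\dots,\xi^n)\in\mathbb R^{m_1}\times\dots\times\mathbb R^{m_n}=\mathbb R^m$. Let $Z_l\subset\mathbb R^{m_l}$ be arbitrary closed sets, possibly empty. For nonempty $S\subset\{1,\dots,n\}$ put
$$\rho_l(\xi)=1\wedge\operatorname{dist}(\xi^l,Z_l),\qquad\rho_S=\min_{l\in S}\rho_l,\qquad\rho=\min_l\rho_l.$$

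Let $\mathcal P_S^{e,q}$ be the class of functions $f$ that depend only on the blocks in $S$, vanish on $\{\rho_S=0\}$, are $W^{q,\infty}_{\rm loc}$ on $\{\rho_S>0\}$, and satisfy there, for some $K$,
$$|\partial^\alpha f|\le K\rho_S^{\,e}\prod_{l\in S}\rho_l^{-\alpha(l)},\qquad|\alpha|\le q.$$
Here $\alpha(l)$ is the number of derivatives taken in block $l$.

**Hypothesis $(H_q)$.** Every coordinate of $\sigma_j$ lying in block $i$ is a sum $\sum_{S\ni i}f_S$ with $f_S\in\mathcal P_S^{\kappa,q}$.

Since $\rho_S\le1$, the hypothesis remains true when $\kappa$ is decreased.

**Example 1 (one block).** For $n=1$ and $Z=Z_1$, the hypothesis says
$$\sigma=0\text{ on }Z,\qquad|\nabla^k\sigma|\lesssim\rho^{\kappa-k}\text{ off }Z\quad(0\le k\le q).$$
The assumptions of [CT] imply $(H_N)$ with $Z=\{0\}$.

**Example 2 (coordinatewise powers).** Let $Z_l=\{0\}$ and $\sigma(\xi)=G(\xi,|\xi^1|^\kappa,\dots,|\xi^n|^\kappa)$ with $G\in C_b^\infty$. Suppose that the block $\sigma^i$ vanishes on $\{\xi^i=0\}$. Then $(H_q)$ holds for all $q$.

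Indeed, let $P_l$ be the operation of setting $\xi^l=0$, and take $f_S=\prod_{l\in S}(1-P_l)\prod_{l\notin S}P_l\,\sigma^i$. This vanishes unless $i\in S$. Each $l\in S$ contributes a factor $\rho_l^{\kappa-\alpha(l)}$ to the bound on $\partial^\alpha f_S$, by the chain rule if $\alpha(l)\ge1$ and through $1-P_l$ otherwise.

After a cutoff at infinity, this covers population models with coefficients such as $|\xi^i|^\kappa c_{ij}(\xi)$, with $c_{ij}$ smooth, or $|\xi^i\xi^j|^\kappa$.

**Solutions.** Define iterated vector fields by directional differentiation, and set
$$\sigma_{jw}(\xi)=\frac d{d\lambda}\Big|_{\lambda=0}\sigma_w(\xi+\lambda\sigma_j(\xi)),\qquad A_{st}(\xi)=\sum_{1\le|w|\le N}\sigma_w(\xi)X^w_{st}.$$
Lemma 5 shows that these exist everywhere under $(H_N)$. A continuous path $y$ is a *solution* on an interval if, for all $s<t$ in it,
$$y_t-y_s=\int_s^tb(y_u)\,du+\lim_{|\pi|\to0}\sum_{[u,u']\in\pi}A_{uu'}(y_u),\tag{1}$$
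where $\pi$ ranges over partitions of $[s,t]$. These are the compensated Riemann sums of the rough integral used in [G, CT].

### 1.3 New results

For $\kappa+\gamma>1$ put
$$\varepsilon=\gamma+\min(\kappa,N\gamma)-1\in(0,1).$$
Constants $C,c$ depend only on $\gamma,\kappa,K,L,m,d,\|b\|_\infty$ and, in Theorem 2, the Lipschitz constant of $b$.

**Theorem 1 (existence).** Assume $\kappa+\gamma>1$ and $(H_N)$, and let $b$ be bounded and continuous. Then (E) has a solution on $[0,1]$ for every $a$. Every solution is $\gamma$-Hölder and satisfies
$$\Big|y_t-y_s-\int_s^tb(y_u)\,du-A_{st}(y_s)\Big|\le C|t-s|^{1+\varepsilon}.\tag{2}$$
Moreover, $\sigma(y)$ is a controlled path: for $1\le|w|\le N$,
$$\Big|\sigma_w(y_t)-\sum_{|v|\le N-|w|}\sigma_{vw}(y_s)X^v_{st}\Big|\le C|t-s|^{1+\varepsilon-\gamma|w|}.\tag{3}$$

Call $b$ *transversal* if, whenever $\xi^i\in Z_i$,
$$\liminf_{t\to0}|t|^{-1}\operatorname{dist}(\xi^i+tb^i(\xi),Z_i)>0.$$
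For one block and $Z=\{0\}$, this just means $b(0)\ne0$.

**Theorem 2 (uniqueness and stability).** Assume $\kappa+\gamma>1$ and $(H_{N+1})$, and let $b$ be bounded and Lipschitz.

(a) Let $y$ be a solution with $J(y):=\int_0^1\rho(y_t)^{\varepsilon-1}dt<\infty$. Then every solution $y'$ satisfies
$$\sup_t|y_t-y'_t|\le Ce^{CJ(y)}|y_0-y'_0|.$$

(b) If $b$ is transversal, every solution has $J(y)<\infty$. Hence (E) has exactly one solution for every $a$, including singular initial points. If $a_k\to a$ and $\mathbf X^k\to\mathbf X$ pointwise with a common constant $L$, the solutions converge uniformly.

Now take the setting of [CT]: $n=1$, $Z=\{0\}$, $b=0$. A continuous path *solves off the origin* if it is a solution on each compact interval on which it does not vanish.

**Theorem 3 (no drift).** In this setting assume $(H_N)$, with any $\kappa,\gamma\in(0,1)$.

(a) For every $a$ there is a path from $a$ that solves off the origin and stays at $0$ once it gets there. It is unique under $(H_{N+1})$.

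(b) If $y$ solves off the origin, then $y$ and $\rho(y)^{1-\kappa}$ are $\gamma$-Hölder on $[0,1]$.

(c) If $\kappa+\gamma\ge1$, every path as in (a) is a solution on $[0,1]$. If $\kappa+\gamma>1$, so is every path that solves off the origin.

**Theorem 4 (sharpness).** For every $\gamma\in(0,1)$ there are examples with $n=d=1$, satisfying $(H_q)$ for all $q$, with the following properties.

(a) If $\kappa+\gamma<1$: $m=1$, $Z=\{0\}$, $b=0$, and (E) has no solution on $[0,1]$.

(b) If $\kappa+\gamma\le1$: $m=2$, $Z$ is a line, $b$ is constant and transversal, and (E) has no solution on any interval $[0,T]$ with $T>0$.

(c) If $\kappa+\gamma\le1$: $m=1$, $Z=\{0\}$, $b=1$, and (E) has two distinct solutions.

Theorem 3 removes the four additional assumptions of [CT, Theorem 1.2], covers every $\gamma$, and reaches the optimal endpoint. Its last assertion also extends the scalar result [CT, Theorem 1.1] to every $\gamma$, since the Lamperti path solves off the origin. Theorems 1 and 2 treat solutions that may cross the singular set, or start on it and leave it.

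For example, let $x$ be a fractional Brownian motion with $H>1/4$. For $\gamma\in(1/4,H)$, the lifts of its piecewise linear interpolations converge in probability in the $\gamma$-Hölder rough path metric [FV, Chapter 15]. So for $\kappa>1-H$ and transversal drift, Theorem 2 gives path-by-path uniqueness and Wong–Zakai convergence in every dimension.

**Method.** Existence through Euler schemes and compactness follows Davie [D]. The idea that solutions gain regularity near the zeros of $\sigma$ is from [LNT, CT]. The main new tool is Lemma 6, a consistency estimate for the Euler map that is uniform up to and on the singular set.

## 2. A uniform consistency estimate

Put $e_k=1-k(1-\kappa)$.

**Lemma 5.** Assume $(H_N)$ and let $1\le k=|w|\le N$. Then $\sigma_w$ is defined everywhere. Each of its coordinates in block $i$ is a finite sum of functions $g\in\mathcal P_S^{e_k,N+1-k}$ with $S\ni i$, which we call *monomials*. Each monomial is built from $k$ of the summands in $(H_N)$, and $S$ is the union of their sets.

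*Proof.* The case $k=1$ is the hypothesis. Let $g$ be a monomial of length $k<N$ with set $S$.

If $\rho_S(\xi)=0$, then $\xi^l\in Z_l$ for some $l\in S$. Hence $\sigma_j^l(\xi)=0$, and $g$ vanishes on the line $\xi+\lambda\sigma_j(\xi)$. If $\rho_S(\xi)>0$, then $g$ is $C^1$ near $\xi$.

So the directional derivative exists everywhere. It is a sum of terms $f\,\partial_\nu g$, extended by zero on $\{\rho_{S\cup S'}=0\}$, where $f\in\mathcal P_{S'}^{\kappa,N}$ and the coordinate $\nu$ lies in a block $l\in S\cap S'$. Since $\rho_l\ge\max(\rho_S,\rho_{S'})$ and $\kappa,e_k<1$,
$$\rho_{S'}^\kappa\,\rho_S^{e_k}\,\rho_l^{-1}\le\min(\rho_S,\rho_{S'})^{\kappa+e_k-1}=\rho_{S\cup S'}^{e_{k+1}}.$$
The Leibniz rule now gives $f\,\partial_\nu g\in\mathcal P^{e_{k+1},N-k}_{S\cup S'}$. ∎

For the rest of Sections 2–4, assume $\kappa+\gamma>1$ and replace $\kappa$ by $\min(\kappa,N\gamma)$. Then
$$\kappa+\gamma=1+\varepsilon\le(N+1)\gamma,\qquad e_k+k\gamma=1+k\varepsilon,$$
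and $e_k>0$ for $k\le N$, because $1-\kappa<\gamma\le1/N$. For $|w|=k\le N$ we claim
$$|\sigma^i_w|\le C\rho_i^{e_k},\qquad|\sigma_w(\xi)-\sigma_w(\xi')|\le C|\xi-\xi'|^{e_k}.\tag{4}$$

The first bound is immediate from Lemma 5. For the second, it suffices to take a monomial $g$ and two points that differ only in one block $l\in S$, at distance $D$. If $\rho_l(\xi)\le2D$, both values of $g$ are $O(D^{e_k})$. Otherwise $\rho_l\ge D$ on the segment joining the points. Then either $g$ vanishes on that segment, or $|\nabla_lg|\le C\rho_l^{e_k-1}\le CD^{e_k-1}$ on it. This proves (4).

Since $D^{e_k}\le(D+h)h^{e_k-1}$, it follows that
$$h^{k\gamma}|\sigma_w(\xi)-\sigma_w(\xi')|\le Ch^\varepsilon\big(h+|\xi-\xi'|\big),\qquad0<h\le1.\tag{5}$$

**Lemma 6.** Let $0<h\le1$, $0\le t-s\le h$ and $1\le k=|w|\le N$. For all $\xi,\xi'\in\mathbb R^m$,
$$h^{k\gamma}\Big|\sigma_w(\xi')-\sum_{|v|\le N-k}\sigma_{vw}(\xi)X^v_{st}\Big|\le Ch^\varepsilon\big(h+|\xi'-\xi-A_{st}(\xi)|\big).$$

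*Proof.* **Step 1: freeze the blocks near their singular sets.** Let $M\ge1$ be a constant, fixed below. Call block $l$ *active* if $\rho_l(\xi)\ge Mh$. Form $\tilde\sigma$ by keeping only those summands $f_S$ for which all blocks of $S$ are active. Then $\tilde\sigma_v$ consists of exactly the monomials of $\sigma_v$ whose blocks are all active. Set
$$\xi(\lambda)=\xi+\sum_{1\le|v|\le N}\lambda^{|v|}\tilde\sigma_v(\xi)X^v_{st},\qquad0\le\lambda\le1.$$

Inactive blocks are constant along this curve. So every discarded monomial has $\rho_S<Mh$ along it, and
$$h^{|v|\gamma}\,|(\sigma_v-\tilde\sigma_v)(\xi(\lambda))|\le Ch^{|v|\gamma}(Mh)^{e_{|v|}}\le CMh^{1+\varepsilon}.\tag{6}$$

For an active block put $\mu_l=\rho_l(\xi)^{\kappa-1}h^\gamma$, so that $\mu_l\le M^{\kappa-1}$. By Lemma 5, $|\tilde\sigma_v^l(\xi)X^v_{st}|\le C\rho_l(\xi)\mu_l^{|v|}$, with $C$ independent of $M$. Fixing $M$ large, we get
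$$|\xi^l(\lambda)-\xi^l|\le\tfrac12\rho_l(\xi),\qquad|\partial_\lambda^p\xi^l(\lambda)|\le C\rho_l(\xi)\mu_l^p\quad(p\ge1).\tag{7}$$

**Step 2: identify the Taylor polynomial.** Write $V_j=\tilde\sigma_j\cdot\nabla$ and $V_{j_1\dots j_p}=V_{j_1}\cdots V_{j_p}$. Let $p\le N-1$ and let $\varphi$ be $C^p$ near $\xi$. The degree-$p$ Taylor polynomial of $\varphi(\xi(\lambda))$ at $\lambda=0$ is
$$\sum_{|v|\le p}\lambda^{|v|}V_v\varphi(\xi)X^v_{st}.$$
Indeed, both expressions are linear in $\varphi$ and depend only on its $p$-jet at $\xi$. Both are multiplicative modulo $\lambda^{p+1}$, the displayed one by the Leibniz rule and the shuffle relations. They agree on constants and coordinates, hence on polynomials, hence on all $\varphi$.

We use this with $\varphi=\tilde\sigma_w$ and $p=N-k$, noting that $V_v\tilde\sigma_w=\tilde\sigma_{vw}$.

**Step 3: bound the Taylor remainder.** Let $g$ be a monomial of $\tilde\sigma_w$ with set $S$, and put $r=\rho_S(\xi)\in[h,1]$. Differentiate $g(\xi(\lambda))$ by the chain rule. Each derivative of $g$ in block $l$ costs a factor $\rho_l^{-1}$, which is cancelled by the factor $\rho_l$ in (7). Also $\mu_l\le r^{\kappa-1}h^\gamma$ for $l\in S$. Therefore
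$$h^{k\gamma}\big|\partial_\lambda^{N+1-k}g(\xi(\lambda))\big|\le Ch^{k\gamma}r^{e_k}(r^{\kappa-1}h^\gamma)^{N+1-k}=Cr^{e_{N+1}}h^{(N+1)\gamma}.$$
(For $W^{N+1-k,\infty}_{\rm loc}$ functions this holds for almost every $\lambda$, by mollification.) Since $h\le r\le1$, the right side is at most
$$C\max\big(h^{(N+1)\gamma},h^{1+(N+1)\varepsilon}\big)\le Ch^{1+\varepsilon}.$$
Taylor's formula gives
$$h^{k\gamma}\Big|\tilde\sigma_w(\xi(1))-\sum_{|v|\le N-k}\tilde\sigma_{vw}(\xi)X^v_{st}\Big|\le Ch^{1+\varepsilon}.$$

By (6) we may remove the tildes in this inequality. Also by (6), $|\xi(1)-\xi-A_{st}(\xi)|\le Ch^{1+\varepsilon}$. Using (5) to replace $\xi(1)$ by $\xi'$ finishes the proof. ∎

## 3. Proof of Theorem 1

It is convenient to allow any bounded measurable *forcing* $F_u$ in place of $b(y_u)$ in (1). For any path $y$ put
$$R_{st}=y_t-y_s-\int_s^tF_u\,du-A_{st}(y_s).$$

If $y$ is a solution, then
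$$\sum_{[u,u']\in\pi}|R_{uu'}|\to0\quad\text{as }|\pi|\to0.\tag{8}$$
This is the Saks–Henstock argument, and it is valid for all $\kappa,\gamma$. Suppose $|\sum_\pi R|\le\eta$ for all partitions of mesh less than $\delta$. Take such a partition and any subfamily of its intervals. Refining the other intervals indefinitely makes their contribution tend to $0$, so the sum over the subfamily has norm at most $\eta$. Choosing subfamilies by the sign of each coordinate gives $\sum_\pi|R|\le2m\eta$.

**Lemma 7.** Let $y$ be a solution with forcing $F$ on a subinterval of $[0,1]$. With $h=t-s$,
$$|R_{st}|\le Ch^{1+\varepsilon},\qquad\Big|y^i_t-y^i_s-\int_s^tF^i_u\,du\Big|\le C(\rho_i(y_s)+h)^\kappa h^\gamma.\tag{9}$$
In particular $|y_t-y_s|\le Ch^\gamma$. Here $C$ depends on $\|F\|_\infty$ in place of $\|b\|_\infty$.

*Proof.* For $s\le u\le t$, Chen's relation gives
$$R_{st}-R_{su}-R_{ut}=\sum_{1\le|w|\le N}\Big(\sigma_w(y_u)-\sum_{|v|\le N-|w|}\sigma_{vw}(y_s)X^v_{su}\Big)X^w_{ut}.$$
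We have $|y_u-y_s-A_{su}(y_s)|\le|R_{su}|+Ch$. So Lemma 6 yields, for *any* path $y$,
$$|R_{st}|\le(1+Ch^\varepsilon)\big(|R_{su}|+|R_{ut}|\big)+Ch^{1+\varepsilon}.\tag{10}$$

Split $[s,t]$ repeatedly in two, each piece having at most $2/3$ of the length of its parent. Let $\Sigma_k$ be the sum of $|R|$ over the $k$-th generation, and let $h_k=(2/3)^kh$. By (10),
$$\Sigma_k\le(1+Ch_k^\varepsilon)\Sigma_{k+1}+Ch\,h_k^\varepsilon.$$
Since $\sum_kh_k^\varepsilon\le Ch^\varepsilon$, iteration gives
$$|R_{st}|\le C\Sigma_k+Ch^{1+\varepsilon}\quad\text{for all }k.\tag{11}$$
By (8), $\Sigma_k\to0$, which proves the first bound. The second follows from the first and (4), because $\rho_i^{e_k}h^{k\gamma}\le(\rho_i+h)^\kappa h^\gamma$ for $1\le k\le N$. ∎

Lemma 7 gives (2) and the Hölder bound, and Lemma 6 then gives (3).

For existence, use the grid $t_k=k2^{-p}$ and the scheme
$$y^{(p)}_0=a,\qquad y^{(p)}_{t_{k+1}}=y^{(p)}_{t_k}+2^{-p}b(y^{(p)}_{t_k})+A_{t_kt_{k+1}}(y^{(p)}_{t_k}).$$
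With $F=b(y^{(p)}_{t_k})$ on $[t_k,t_{k+1})$, the remainder $R$ vanishes on single steps. For grid points $s<t$, run the splitting argument at grid points, leaving single steps unsplit. Eventually $\Sigma_k=0$, so (11) gives $|R_{st}|\le C|t-s|^{1+\varepsilon}$ uniformly in $p$.

The linear interpolations of the $y^{(p)}$ are therefore uniformly $\gamma$-Hölder, and a subsequence converges uniformly to some $y$. Since $b$ and the $\sigma_w$ are continuous, $y$ satisfies (2) at dyadic times, and hence at all times. Finally, (2) implies (1). ∎

**The smooth case.** If $n=1$ and $Z=\emptyset$, then $\rho\equiv1$ and $(H_N)$ just means $\sigma\in W^{N,\infty}(\mathbb R^m)$, whatever $\kappa$ is. Taking $\kappa=1-\gamma/2$, Theorem 1 and Lemma 7 hold with an exponent $\varepsilon_0>0$ depending only on $\gamma$. We will use the following local form.

**Lemma 8.** Suppose the vector fields have $W^{N,\infty}$ norm at most $K$ on the ball $\{|z|<1/2\}$. Let $z$ be continuous with $|z_0|\le1/8$. Suppose that, until it first reaches $\{|z|=1/4\}$, it is a solution with forcing bounded by $K$. Then for $\tau\le c$ in its domain,
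$$|z_\tau|<1/4,\qquad|z_\tau-z_0|\le C\tau^\gamma,\qquad|R_{0\tau}|\le C\tau^{1+\varepsilon_0}.$$

*Proof.* Multiply the fields by a cutoff that equals $1$ on $\{|z|\le1/3\}$ and is supported in $\{|z|<1/2\}$. Apply the smooth case of Lemma 7 up to the exit time, and choose $c\le1$ with $Cc^\gamma<1/8$. ∎

## 4. Proof of Theorem 2

Let $y,y'$ be solutions and put $\Delta=y-y'$.

**Lemma 9.** Suppose $0<r\le\rho(y_s)$, $D>0$ and $|\Delta_s|\le D\le r/8$. Then $|\Delta_t-\Delta_s|\le r^\varepsilon D$ for $0\le t-s\le cr$.

*Proof.* Put $\xi=y_s$, and let $\Lambda$ be the linear map that multiplies block $l$ by $\rho_l(\xi)$. Define
$$z_\tau=\Lambda^{-1}(y_{s+r\tau}-\xi),\qquad z'_\tau=\Lambda^{-1}(y'_{s+r\tau}-\xi),\qquad\zeta_\tau=\frac{\Delta_{s+r\tau}-\Delta_s}{r^\varepsilon D}.$$
The rescaled driver $r^{-\gamma|w|}X^w_{s+r\tau,s+r\tau'}$ has the same constant $L$. For $|z|,|z'|<1/2$ set
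$$U_j(z)=r^\gamma\Lambda^{-1}\sigma_j(\xi+\Lambda z),$$
$$B_j(z,z')=r^{1-\kappa}\int_0^1\nabla\sigma_j\big(\xi+\Lambda(\lambda z+(1-\lambda)z')\big)\,d\lambda.$$

On this region each $\rho_l$ is comparable to $\rho_l(\xi)\ge r$. So for $l\in S$ we have $\rho_S^\kappa/\rho_l\le\rho_l^{\kappa-1}\le Cr^{\kappa-1}$. Hence $(H_{N+1})$ gives
$$\|U_j\|_{W^{N,\infty}}\le Cr^\varepsilon,\qquad\|B_j\|_{W^{N,\infty}}\le C.$$

Since $\gamma-\varepsilon=1-\kappa$, the affine map $(y,y')\mapsto(z,z',\zeta)$ carries the fields $r^\gamma(\sigma_j(y),\sigma_j(y'))$ to
$$W_j(z,z',\zeta)=\Big(U_j(z),\ U_j(z'),\ B_j(z,z')\big(\Delta_s/D+r^\varepsilon\zeta\big)\Big).$$
Being affine, it also carries iterated fields to iterated fields. So, while it stays in the ball of radius $1/4$, the triple $(z,z',\zeta)$ is a solution for the fields $W_j$ and the rescaled driver.

The forcings of $z$ and $z'$ are bounded by $\|b\|_\infty$. That of $\zeta$ is bounded by $r^{1-\varepsilon}\operatorname{Lip}(b)(1+|\zeta|)\le C$. The initial point has norm at most $D/r\le1/8$. Lemma 8 gives $|\zeta_\tau|<1/4$ for $\tau\le c$. ∎

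**Proof of (a).** Fix $\delta\in(0,1]$ and put
$$r_t=\rho(y_t)\vee\delta,\qquad D_t=|\Delta_t|+\delta.$$
We claim that for $0\le h=t-s\le cr_s$,
$$r_t\le Cr_s,\qquad D_t\le(1+Cr_s^\varepsilon)D_s.\tag{12}$$

The first inequality follows from (9), applied to a block $i$ with $\rho_i(y_s)=\rho(y_s)$. For the second there are two cases.

If $D_s\le r_s/8$, then $r_s>\delta$, so $r_s=\rho(y_s)$. Lemma 9 applies with $r=r_s$ and $D=D_s$.

If $D_s>r_s/8$, then $h\le8D_s$. By (2) and (5), for $u\in[s,t]$,
$$|\Delta_u|\le|\Delta_s|+Ch^\varepsilon(|\Delta_s|+h)+\operatorname{Lip}(b)\int_s^u|\Delta_{u'}|\,du'.$$
Gronwall's lemma gives (12).

Now set $t_0=0$ and $t_{k+1}=(t_k+cr_{t_k})\wedge1$. Since $r\ge\delta$, this reaches $1$ in finitely many steps. For every step but possibly the last, the first inequality in (12) gives
$$r_{t_k}^\varepsilon\le C\int_{t_k}^{t_{k+1}}r_u^{\varepsilon-1}\,du.$$
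Thus $\sum_kr_{t_k}^\varepsilon\le1+CJ(y)$. Multiplying the estimates (12), we obtain
$$\sup_t|\Delta_t|\le Ce^{CJ(y)}(|\Delta_0|+\delta).$$
Let $\delta\to0$.

**Proof of (b).** Suppose $\rho_i(y_{t_0})=0$, and let $h=|t-t_0|$ be small. Either $\rho_i(y_t)\ge h$, or (9) on the interval between $t$ and $t_0$ gives
$$y^i_t=y^i_{t_0}+(t-t_0)b^i(y_{t_0})+o(h).$$
By transversality, $\liminf_{t\to t_0}\rho_i(y_t)/|t-t_0|>0$. This is also true, trivially, for blocks with $\rho_i(y_{t_0})>0$. Hence $\rho(y_t)^{\varepsilon-1}$ is integrable near every $t_0\in[0,1]$. By compactness $J(y)<\infty$, and (a) gives uniqueness.

Finally, the solutions for $(a_k,\mathbf X^k)$ satisfy (2) with a common constant and are uniformly Hölder. Every subsequential limit satisfies (2) for $(a,\mathbf X)$, so it is the unique solution. ∎

## 5. Proof of Theorem 3

Now $\kappa\in(0,1)$ is arbitrary. Put $\beta=(1-\kappa)/\gamma$, so that $\kappa+\gamma\ge1$ means $\beta\le1$.

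**Proof of (b).** Let $y$ solve off the origin, and suppose $r=\rho(y_s)>0$. Consider
$$z_\tau=(y_{s+r^\beta\tau}-y_s)/r.$$
While $|z|\le1/4$, this is a solution for the fields $r^{-\kappa}\sigma_j(y_s+rz)$ and the driver $r^{-(1-\kappa)|w|}X^w_{s+r^\beta\tau,s+r^\beta\tau'}$. The fields have $W^{N,\infty}$ norm at most $C$ on $\{|z|<1/2\}$, and the driver has constant $L$. By Lemma 8, for $h=t-s\le cr^\beta$,
$$|y_t-y_s|\le\min\big(r/4,\ Cr^\kappa h^\gamma\big),\qquad|R_{st}|\le Cr\,(h/r^\beta)^{1+\varepsilon_0}.\tag{13}$$

Given $s<t$, put $\ell=(h/c)^{1/\beta}$. It suffices to treat $h$ so small that $2\ell<1$.

*Case 1: $\rho(y_s)\ge\ell$.* Then (13) applies. It bounds the increments of both $y$ and $\rho(y)^{1-\kappa}$ by $Ch^\gamma$.

*Case 2: $\rho(y_s)<\ell$.* Then $|y|\le2\ell$ on $[s,t]$. Indeed, if $|y|$ reaches $\ell$ at a time $s'\le t$, then (13) started at $s'$ keeps it at most $5\ell/4$ until time $t$. Since $\ell\le\ell^{1-\kappa}=c^{-\gamma}h^\gamma$, both increments are again at most $Ch^\gamma$.

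This proves (b), with a constant that does not depend on the path or on the subinterval of $[0,1]$ where it is defined.

**Proof of (a).** For $a=0$ take $y\equiv0$. Otherwise, for each $k$ with $2^{-k}<|a|$, cut $\sigma$ off inside $\{|\xi|\le2^{-k-1}\}$ to get a field in $W^{N,\infty}(\mathbb R^m)$. Using the smooth case of Theorem 1, solve until the first time $\tau_k$ at which $|y|=2^{-k}$, then continue with $k+1$.

The concatenation is a solution, because the Riemann-sum terms adjacent to a junction tend to $0$. Either time $1$ is reached after finitely many stages, or $\tau_k\uparrow\tau\le1$. In the second case, the uniform bound in (b) gives $y_t\to0$ as $t\uparrow\tau$, and we set $y=0$ on $[\tau,1]$.

Under $(H_{N+1})$, uniqueness up to each $\tau_k$ follows from Theorem 2(a) with $Z=\emptyset$.

**Proof of (c).** Let $\beta\le1$. Then $e_k\ge0$ for $k\le N$. In Case 2, Lemma 5 gives
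$$|R_{st}|\le C\ell+C\sum_{k=1}^N\ell^{e_k}h^{k\gamma}\le C\ell\le Ch^{1/\beta}.$$
Put $\varepsilon_1=\min(\varepsilon_0,1/\beta-1)\ge0$. In Case 1, (13) gives $|R_{st}|\le Cr(h/r^\beta)^{1+\varepsilon_1}\le Ch^{1+\varepsilon_1}$. So in both cases
$$|R_{st}|\le Ch^{1+\varepsilon_1}.\tag{14}$$
If $\beta<1$, then $\varepsilon_1>0$ and (14) implies (1).

If $\beta=1$, let $y$ be absorbed at time $\tau$; if $y$ never vanishes there is nothing to prove. Fix $\eta>0$ and sort the intervals of a partition $\pi$ by their left endpoint $s$.

* Those with $s\ge\tau$ have $R=0$.
* Those with $\tau-\eta<s<\tau$ contribute at most $C(\eta+|\pi|)$, by (14).
* Those with $s\le\tau-\eta$ contribute $O(|\pi|^{\varepsilon_0})$, by (13), since $\rho(y_s)$ is bounded below there.

Letting $|\pi|\to0$ and then $\eta\to0$ gives (1). ∎

## 6. Proof of Theorem 4

A scalar path $x$ has the canonical lift $X^w_{st}=(x_t-x_s)^{|w|}/|w|!$. Since $(H_q)$ is preserved when $\kappa$ decreases, we may take $\kappa=1-\gamma$ in (b) and (c).

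### (a) Non-existence without drift

Choose a non-integer $p$ with $1/(1-\kappa)\le p<1/\gamma$. Let $\sigma(\xi)=p|\xi|^{1-1/p}$ for $|\xi|\le2^p+1$, smoothly cut off outside this set.

For $k\ge1$, divide $I_k=[1-2^{1-k},1-2^{-k}]$ into $2M_k+1$ steps of equal length $h_k$, and put $\eta_k=h_k^\gamma$. Since $p\gamma<1$, we can choose increasing positive integers $M_k$ with $M_k\eta_k^p\ge1$.

Let $x$ be linear on each step of $I_k$, taking successively the values
$$\eta_k,\ 2\eta_k,\ \eta_k,\ \dots,\ 2\eta_k,\ \eta_k,\ \eta_{k+1},$$
and set $x_1=0$. On each $I_k$, the $\gamma$-Hölder constant of $x$ is at most $2$. If $s\in I_k$ and $t-s\ge h_k$, then $|x_t-x_s|\le2\eta_k\le2(t-s)^\gamma$. If $0<t-s<h_k$, then $t\in I_k\cup I_{k+1}$. So $x$ is $\gamma$-Hölder on $[0,1]$.

Take $a=x_0^p$. For $0<z\le2$ we have $\sigma_w(z^p)=(d/dz)^{|w|}z^p$. By Taylor's formula, $x^p$ is a solution on $[0,T]$ for every $T<1$. By uniqueness away from the origin, any solution on $[0,1]$ equals $x^p$.

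On each of the $M_k$ upward steps in $I_k$, this path has remainder
$$R=c_p\eta_k^p,\qquad c_p=2^p-\sum_{j=0}^N\binom pj.$$
Since $p$ is not an integer, Lagrange's form of the Taylor remainder shows that $c_p\ne0$. So every partition that contains the steps of $I_k$ as intervals has $\sum|R|\ge|c_p|$. As $k\to\infty$, such partitions can have arbitrarily small mesh. This contradicts (8).

### (b) Non-existence with transversal drift

We use a lacunary resonance, a device familiar from the counterexamples of Young and of Davie [D], to build barriers that accumulate at $Z=\mathbb R\times\{0\}$.

Choose an integer $Q\ge8$ with $\sum_{j\ge1}Q^{-j\kappa}\le1/8$, and put $r_k=Q^{-k}$. Take $\chi\in C_c^\infty((1/2,4))$ equal to $1$ near $[1,3]$. For a small $\mu>0$ define
$$\sigma(\xi_1,\xi_2)=\Big(0,\ \sum_{k\ge1}r_k^\kappa\,\chi(\xi_2/r_k)\sin(\xi_1/r_k)\Big),$$
$$x_t=\mu\sum_{k\ge1}r_k^\gamma\cos(t/r_k),\qquad b=(1,\mu/4),\qquad a=0.$$
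The summands of $\sigma$ have disjoint supports, on which $\rho$ is comparable to $r_k$. So $(H_q)$ holds for all $q$. The drift is transversal. The Weierstrass function $x$ is $\gamma$-Hölder with constant $C_0\mu$, where $C_0$ depends only on $Q$ and $\gamma$.

Any solution has the form $y_t=(t,Y_t)$. In the strip $r_k\le\xi_2\le3r_k$, the field $\sigma$ is vertical and independent of $\xi_2$, so $\sigma_w=0$ there for $|w|\ge2$. Thus, on an interval $[s,t]$ where $Y\in[r_k,3r_k]$,
$$Y_t-Y_s=\Gamma_k(s,t):=\frac\mu4(t-s)+r_k^\kappa\int_s^t\sin(u/r_k)\,dx_u.$$

*Less than one period.* For $t-s\le2\pi r_k$, integration by parts and $\kappa+\gamma=1$ give $|\Gamma_k(s,t)|\le C_1\mu r_k$, with $C_1$ independent of $k$ and $\mu$. Fix $\mu$ with $C_1\mu\le1$.

*A full period.* Let $t-s=2\pi r_k$. Integration by parts and uniform convergence justify termwise integration. The $j$-th term of $x$ contributes
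$$-\mu\,(r_k/r_j)^\kappa\int_s^t\sin(u/r_k)\sin(u/r_j)\,du.$$
This is $0$ for $j>k$ and equals $-\mu\pi r_k$ for $j=k$. For $j<k$ its modulus is at most $2\pi r_k\mu Q^{-(k-j)\kappa}$. Hence
$$\Gamma_k(s,s+2\pi r_k)\le2\pi r_k\mu\Big(\frac14-\frac12+\frac18\Big)<0.$$

By additivity, $\Gamma_k(s,t)\le r_k$ for all $s<t$. Suppose $Y$ reaches $3r_k$, for the first time at $t$. Let $s$ be the last earlier time with $Y_s=r_k$. Then $2r_k=\Gamma_k(s,t)\le r_k$, which is impossible.

So $Y<3r_k$ for all $k$, that is, $Y\le0$. But every $\sigma_w$ vanishes on $\{\xi_2\le0\}$, so (1) gives $Y_t=\mu t/4>0$ for $t>0$. This is a contradiction.

### (c) Non-uniqueness with transversal drift

Let $\sigma(\xi)=|\xi|^\kappa$ on $[-2,2]$, smoothly cut off outside. Take $b=1$, $a=0$ and $x_t=-2t^\gamma/\gamma$.

The $\sigma_w$ are bounded, because $e_k=1-k\gamma\ge0$ for $k\le N$. Since $x$ is continuous and of bounded variation, the terms with $|w|\ge2$ do not contribute to the limit in (1). The equation becomes
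$$y_t=t-2\int_0^t\sigma(y_u)\,u^{\gamma-1}\,du.$$
For $|\lambda|\le1$, the path $y_t=\lambda t$ is a solution exactly when $\lambda+2|\lambda|^\kappa=1$. This equation has the root $\lambda=-1$ and another root in $(0,1)$. ∎
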